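\documentclass[sigconf,nonacm]{acmart}

\usepackage{amsmath,amsthm}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\UU}{\mathcal U}
\newcommand{\Kz}{K^\circ}
\newcommand{\Kb}{\bar K}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{deftn}[theo]{Definition}

\begin{document}

\title{Universal Gröbner bases over Tate algebras}
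\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caruso, Vaccon and Verron showed that an ideal of a Tate algebra has a
finite Gröbner basis once the radii and the monomial order are fixed.
We prove that a single finite set is a Gröbner basis for all smaller
radii and all monomial orders. This was known for ideals generated by
polynomials. It holds here for every ideal, with real log-radii and a
valuation that need not be discrete. We deduce the existence of finite
universal bases over polyhedral algebras, left open by Vaccon and
Verron, and of finite tropical bases. When the centre of the polydisc
also moves, we show that a finite universal basis may fail to exist,
but that only finitely many ideals of leading monomials occur.
\end{abstract}

\keywords{Tate algebra, Gröbner bases, universal Gröbner bases,
tropical bases, rigid geometry}

\maketitle

\section{Introduction}

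In nonarchimedean geometry, an analytic variety is often studied by
restricting it to smaller and smaller polydiscs. Algebraically, one
starts with an ideal $I$ of the Tate algebra $K\{\bX;\br\}$ and extends
it to the algebras $K\{\bX;\bs\}$ whose log-radii satisfy
$\bs\leq\br$. The leading terms of the extended ideal $I_\bs$ change
with $\bs$, and tropical analytic geometry records how they change.

In~\cite{CVV19}, Caruso, Vaccon and Verron founded the theory of
Gröbner bases over Tate algebras. Their existence theorem provides a
finite Gröbner basis of $I$ for one monomial order and one tuple of
rational log-radii, over a discretely valued field. That basis is
usually not a Gröbner basis of $I_\bs$. Our main result
(Theorem~\ref{theo:main}) removes the dependence on these choices:

\smallskip
\emph{Every ideal $I$ of $K\{\bX;\br\}$ contains a finite set which is
a Gröbner basis of $I_\bs$ for all real $\bs\leq\br$ and all monomial
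orders.}
\smallskip

\noindent
The valuation of $K$ is not assumed to be discrete. It is then natural
to ask for a finite set that works on \emph{all} subpolydiscs, whatever
their centre. We prove that this is impossible in general
(Proposition~\ref{prop:osgood}). Nevertheless, the subpolydiscs defined
over all complete extensions of $K$ give rise to only finitely many
ideals of leading monomials (Theorem~\ref{theo:centres}).

For polynomials, such finiteness statements are proved by
homogenization, which is not available for series. We argue by
compactness instead, and study limits of term orders along
ultrafilters. The division algorithm need not converge for a limit
order. We run it for finitely many steps only, and then absorb the
remainder in one go. This last step uses flatness when the log-radii
stay bounded, and the Artin--Rees lemma when they go to infinity. The
proofs establish existence; they give no explicit bound on the size of
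the bases.

\medskip
\noindent{\it Related works.}
Universal Gröbner bases of polynomial ideals are classical~\cite{MR88},
and so is their construction by compactness of a space of
orders~\cite{Sik}. There are analogues for formal power series over a
field~\cite{BT,PS} and for $x$-homogeneous ideals of
$R[[t]][x]$~\cite{MR17}.

The closest results to ours concern ideals of Tate algebras generated
by \emph{polynomials}. For those, Caruso, Vaccon and
Verron~\cite{CVV22} proved that finite universal bases exist, and
Vaccon and Verron~\cite{VV23} showed how to compute them. The
extensions to overconvergent ideals and to varying centres are posed as
a challenge in~\cite[\S7.3]{CVV22}, in connection with Rabinoff's
remark on universal and tropical bases~\cite[Remark~8.8]{Rab}. For
series converging on a polyhedron of log-radii, finiteness remains
conjectural in~\cite{VV23}; it is proved in
Theorem~\ref{theo:polyhedral} below. Gröbner bases for a fixed polytope
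are studied in~\cite{BLV}.

Several of our tools are borrowed. We use Mora's écart~\cite{Mora},
which was brought to Tate algebras in~\cite{CVV22}. For varying
centres, we combine the ultraproduct method of van den Dries and
Schmidt~\cite{DS}, the device of Denef and van den Dries of treating
quotients as new variables~\cite{DD}, and the separated power series of
Lipshitz and Robinson~\cite{LR}. Our counterexample is built on
Osgood's map~\cite{Osg}.

\medskip
\noindent{\it Structure of the article.}
In \S\ref{sec:basics}, we set up Gröbner bases in the generality we
need. The main theorem and its applications to tropical bases and
polyhedral algebras occupy \S\ref{sec:universal}. Varying centres are
treated in \S\ref{sec:centres}.

\medskip
\noindent{\it Notations.}
The set $\NN$ contains $0$. We write $\bX=(X_1,\dots,X_n)$ and
$\bX^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. Inequalities between
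vectors are understood coordinatewise, and $|\cdot|$ is the
$\ell^1$-norm on $\RR^n$.

\section{Gröbner bases over Tate algebras}
\label{sec:basics}

In the whole article, $K$ is a field which is complete for a nontrivial
valuation $\val:K\to\RR\sqcup\{+\infty\}$. Its valuation ring is $\Kz$
and its residue field is $\Kb$. An \emph{extension} of $K$ is a
complete real-valued field extending $K$ and its valuation.

The results of \S\ref{ssec:division} are due to~\cite{CVV19} for
discrete valuations and rational log-radii; see also
\cite[\S3.5]{Ked} for Gröbner arguments without discreteness. We
include short proofs in the general case.

\subsection{Tate algebras and term orders}

For $\br\in\RR^n$, the Gauss valuation of a term is
$\val_\br(a\bX^\alpha)=\val(a)-\br{\cdot}\alpha$. The \emph{Tate
algebra} $K\{\bX;\br\}$ consists of the series
$\sum_{\alpha\in\NN^n}a_\alpha\bX^\alpha$ such that
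$\val_\br(a_\alpha\bX^\alpha)\to+\infty$. We omit $\br$ when it is
zero. For a series $f$, we let $\val_\br(f)$ be the least valuation of
its terms, and $\init_\br(f)$ be the sum of the terms reaching this
minimum. The latter is a polynomial.

\begin{deftn}
A \emph{term order} is a pair $\theta=(\br,\omega)$, where
$\leq_\omega$ is a monomial order. For two terms $t=a\bX^\alpha$ and
$t'=b\bX^\beta$, we write $t\leq_\theta t'$ if
$\val_\br(t)>\val_\br(t')$, or if these valuations agree and
$\alpha\leq_\omega\beta$.
\end{deftn}

This is a total preorder. Two terms are equivalent, written
$t\sim_\theta t'$, exactly when their ratio is a unit of $\Kz$. A
nonzero $f\in K\{\bX;\br\}$ has a unique greatest term
$\LT_\theta(f)$, whose monomial is $\LM_\theta(f)$. We compare series
through their leading terms: $f\leq_\theta g$ means
$\LT_\theta(f)\leq_\theta\LT_\theta(g)$, with $0$ below everything.
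The index $\theta$ is dropped when it is clear. We have
$fg\sim\LT(f)\LT(g)$ and $f+g\leq\max(f,g)$. A series is a unit if and
only if its leading monomial is $1$.

\begin{deftn}
For an ideal $J$ of $K\{\bX;\br\}$, let $\LM(J)$ be the set of leading
monomials of its nonzero elements. A \emph{Gröbner basis} (GB) of $J$
is a finite set $G\subset J\setminus\{0\}$ such that each element of
$\LM(J)$ is divisible by $\LM(g)$ for some $g\in G$.
\end{deftn}

\subsection{Division and Buchberger's criterion}
\label{ssec:division}

We need division in a free module $F=K\{\bX;\br\}^m$ with basis
$e_1,\dots,e_m$. Fix real numbers $\delta_k$ and set
$\val_\br(te_k)=\val_\br(t)+\delta_k$. Fix also a well-order on the
monomials $\bX^\alpha e_k$ which is compatible with multiplication by
the $\bX^\beta$. Then $\init_\br$, $\leq$, $\LT$ and $\LM$ are defined
on $F$ as above.

\begin{prop}
\label{prop:division}
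Let $g_1,\dots,g_l\in F$ be nonzero. Every $f\in F$ can be written
$f=\sum_jq_jg_j+f_0$ with $q_j\in K\{\bX;\br\}$ and $q_jg_j\leq f$,
where no monomial of $f_0$ is divisible by any $\LM(g_j)$.
\end{prop}

\begin{proof}
Set $h_j=\init_\br(g_j)$, and choose $\varepsilon>0$ such that
$\val_\br(g_j-h_j)\geq\val_\br(g_j)+\varepsilon$ for all $j$. For each
monomial $\mu$, perform an ordinary polynomial division
$\mu=\sum_jQ_j(\mu)h_j+N(\mu)$ with respect to the well-order. All the
terms of $h_j$ have the same valuation, so $Q_j(\mu)g_j\leq\mu$ and
$N(\mu)\leq\mu$. Hence $Q_j$ and $N$ extend to continuous $K$-linear
maps on $F$, and $Q_j(f)g_j\leq f$. Setting
$E(f)=\sum_jQ_j(f)(h_j-g_j)$, we have
\[
f-E(f)=\sum_jQ_j(f)g_j+N(f).
\]
The operator $E$ raises valuations by at least $\varepsilon$. It
remains to apply this identity to $f'=\sum_{k\geq0}E^k(f)$, which
satisfies $f'-E(f')=f$ and $f'\sim f$.
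\end{proof}

By Dickson's lemma, every ideal $J$ has a GB. The remainder of an
element of $J$ on division by a GB vanishes. Therefore a GB generates
$J$, and $K\{\bX;\br\}$ is Noetherian.

For nonzero series $g_1,\dots,g_m$, put
$\mu_{ij}=\lcm(\LM(g_i),\LM(g_j))$ and
\[
S(g_i,g_j)=\frac{\mu_{ij}}{\LT(g_i)}\,g_i-\frac{\mu_{ij}}{\LT(g_j)}\,g_j .
\]
The leading terms cancel, so $S(g_i,g_j)<\mu_{ij}$.

\begin{prop}
\label{prop:buchberger}
The $g_k$ form a GB of the ideal they generate if and only if, for all
$i<j$, one can write $S(g_i,g_j)=\sum_kq_kg_k$ with
$q_kg_k<\mu_{ij}$. In particular, a GB remains a GB over any extension
of $K$.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{prop:division}. For the
converse, take $\delta_k=\val_\br(g_k)$, and order the $\bX^\alpha e_k$
first by $\bX^\alpha\LM(g_k)$ and then by $k$. For $i<j$, the given
identity is a relation $\sigma_{ij}\in F$ between the $g_k$, with
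leading monomial $(\mu_{ij}/\LM(g_j))\,e_j$.

Let $f=\sum_kp_kg_k$ be nonzero. We may replace $\sum_kp_ke_k$ by its
remainder modulo the $\sigma_{ij}$. Then, whenever $p_j\neq0$, the
monomial $\LM(p_jg_j)$ is not divisible by $\LM(g_i)$ for any $i<j$.
The nonzero $p_kg_k$ thus have distinct leading monomials, and $\LM(f)$
is one of them.
\end{proof}

\subsection{Comparison between log-radii}

From now on, $\br\in\RR^n$ is fixed and $A=K\{\bX;\br\}$. For
$\bs\leq\br$, the ring $A$ is dense in $A_\bs=K\{\bX;\bs\}$. So an
ideal $I$ of $A$ is dense in $I_\bs=IA_\bs$, and for
$\theta=(\bs,\omega)$ we get
\begin{equation}
\label{eq:dense}
\LM_\theta(I_\bs)=\{\LM_\theta(f): f\in I,\ f\neq0\}.
\end{equation}

We use one result from analytic geometry: the algebra of an affinoid
domain is flat over the ambient affinoid
algebra~\cite[Proposition~2.2.4]{Ber}. In particular, $A_\bs$ is flat
over $A$.

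\begin{lem}
\label{lem:descent}
Let $G\subset I$ generate $I$ and be a GB of $I_\bs$ for some monomial
order. Then every $f\in I$ can be written $f=\sum_{g\in G}q_gg$ with
$q_g\in A$ and $\val_\bs(q_gg)\geq\val_\bs(f)$.
\end{lem}

\begin{proof}
Assume $f\neq0$. Division gives such an expression with
$q\in A_\bs^G$. We also have $f=\sum p_gg$ with $p\in A^G$. By
flatness, $q=p+\sum_lb_l\sigma_l$, where $b_l\in A_\bs$ and the
$\sigma_l\in A^G$ are finitely many relations between the elements of
$G$. Replace each $b_l$ by a sufficiently close polynomial.
\end{proof}

The next lemma is a special case of~\cite[(8.2)]{Rab}.

\begin{lem}
\label{lem:relevant}
Each nonzero $f\in A$ has a finite set of terms, which we call
\emph{relevant}, containing the terms of $\init_\bs(f)$ for all
$\bs\leq\br$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_k$ be the terms of $f$ that are minimal for
divisibility. Only finitely many terms $t$ of $f$ satisfy
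$\val_\br(t)\leq\max_i\val_\br(t_i)$. Any other term is
$t=c\bX^\alpha t_i$ for some $i$, with $\val_\br(c\bX^\alpha)>0$. Since
$\val_\bs\geq\val_\br$, we get $\val_\bs(t)>\val_\bs(t_i)$.
\end{proof}

\section{Universal Gröbner bases}
\label{sec:universal}

Let $\Theta$ be the set of term orders $(\bs,\omega)$ with
$\bs\in\RR^n$ and $\bs\leq\br$.

\begin{theo}
\label{theo:main}
Every ideal $I$ of $K\{\bX;\br\}$ contains a finite set which is a GB
of $I_\bs$ for every $(\bs,\omega)\in\Theta$.
\end{theo}

We call such a set a \emph{universal GB} of $I$. Taking $\bs=\br$
shows that it generates $I$.

\subsection{Limits of term orders}

Let $\UU$ be an ultrafilter on $\Theta$. A property holds for
\emph{almost all} $\theta$ if it holds on a member of $\UU$. For
$f,g\in A$, we write $f\leq_\UU g$ if $f\leq_\theta g$ for almost all
$\theta$. This is again a total preorder. By
Lemma~\ref{lem:relevant}, a nonzero $f\in A$ has a term $\LT_\UU(f)$
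that equals $\LT_\theta(f)$ for almost all $\theta$. Its monomial is
denoted by $\LM_\UU(f)$.

\begin{deftn}
Let $G\subset A$ be finite. A \emph{$\UU$-standard representation} of
$f$ on $G$ is an equality $f=\sum_{g\in G}q_gg$ with $q_g\in A$ and
$q_gg\leq_\UU f$ for all $g$.
\end{deftn}

We shall construct these representations by an induction which
introduces gradings. Let $W$ be a linear subspace of $\RR^n$. The
\emph{$W$-degree} of $\bX^\alpha$ is the linear form
$w\mapsto w{\cdot}\alpha$ on $W$. A series is \emph{$W$-homogeneous} if
all its monomials have the same $W$-degree. The homogeneous components
of $f\in A$ are subseries of $f$; they lie in $A$ and are
$\leq_\theta f$ for all $\theta$. An ideal is $W$-homogeneous if it is
generated by $W$-homogeneous series. It is then generated by finitely
many of them, and contains the components of each of its elements.

\begin{prop}
\label{prop:key}
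Let $\UU$ be an ultrafilter on $\Theta$ and $I$ a $W$-homogeneous ideal
of $A$. There is a finite set $G$ of nonzero $W$-homogeneous elements
of $I$ on which every $W$-homogeneous $f\in I$ has a $\UU$-standard
representation.
\end{prop}

\begin{proof}
For $\theta=(\bs,\omega)$, put $d=\br-\bs\geq0$. Let $c(\UU)$ be the
number of indices $i$ such that $d_i>0$ for almost all $\theta$. We
argue by induction on $c(\UU)$, for all $W$ and $I$ at once. The first
case below covers $c(\UU)=0$ and does not use the induction hypothesis.

\smallskip
\noindent\emph{Case 1: $|d|$ is bounded on a member of $\UU$.}
Then $\bs$ has a limit $\bs_0\leq\br$ along $\UU$. Write
$v=\val_{\bs_0}$. We have
\begin{equation}
\label{eq:bounded}
v(f)>v(g)\ \Longrightarrow\ f<_\UU g .
\end{equation}
Indeed, this holds for terms by continuity. It follows that
$\LT_\UU(f)$ is a term of $\init_{\bs_0}(f)$, and
\eqref{eq:bounded} follows for series.

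Let $D(f)$ be the total degree of the polynomial $\init_{\bs_0}(f)$,
and define the écart $e(f)=D(f)-\deg\LM_\UU(f)\in\NN$. Dickson's lemma
in $\NN^{n+1}$ gives a finite set $G$ of nonzero homogeneous elements
of $I$ with the following property: for each nonzero homogeneous
$f\in I$, some $g\in G$ satisfies
\[
\LM_\UU(g)\mid\LM_\UU(f)\quad\text{and}\quad e(g)\leq e(f).
\]
We add to $G$ homogeneous generators of $I$, and homogeneous elements
of $I$ forming a GB of $I_{\bs_0}$ for some monomial order. The latter
exist by~\eqref{eq:dense}, since an element of $I$ can be replaced by
the component containing its leading term.

Take $f$ and $g$ as above, and set $t=\LT_\UU(f)/\LT_\UU(g)$ and
$f_1=f-tg$. Then $f_1$ is homogeneous, $tg\sim_\UU f$ and
$f_1<_\UU f$. Moreover $v(tg)=v(f)$ and $D(tg)\leq D(f)$. So either
$v(f_1)>v(f)$, or $v(f_1)=v(f)$ and $D(f_1)\leq D(f)$.

Repeat this step as long as the valuation equals $v(f)$. The
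successive leading terms decrease strictly and have the same
valuation, so their monomials are distinct. They have degree at most
$D(f)$, so the process stops. We reach $f_k\in I$ with $v(f_k)>v(f)$.
By Lemma~\ref{lem:descent}, $f_k=\sum p_gg$ with $p_g\in A$ and
$v(p_gg)>v(f)$. By~\eqref{eq:bounded}, this completes a
$\UU$-standard representation of $f$.

\smallskip
\noindent\emph{Case 2: $|d|$ tends to infinity along $\UU$.}
Let $w$ be the limit of $d/|d|$; it is nonzero and $w\geq0$. The set
$w{\cdot}\NN^n$ has finitely many elements below any bound. For
$f\neq0$, let $\ord(f)$ be the least value of $w{\cdot}\alpha$ on the
support of $f$, and let $f^w$ be the sum of the terms where it is
reached. We have
\begin{equation}
\label{eq:unbounded}
\ord(f)>\ord(g)\ \Longrightarrow\ f<_\UU g .
\end{equation}
Indeed, $\val_\bs(a\bX^\alpha)-\val_\bs(b\bX^\beta)$ is a constant plus
$d{\cdot}(\alpha-\beta)$, which tends to $+\infty$ when
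$w{\cdot}\alpha>w{\cdot}\beta$. This proves \eqref{eq:unbounded} for
terms. It follows that $\LT_\UU(f)=\LT_\UU(f^w)$, and
\eqref{eq:unbounded} follows for series.

For $\theta=(\bs,\omega)$, put
\[
\lambda=\min_{w_i>0}\,d_i/w_i,\qquad \theta'=(\bs+\lambda w,\omega).
\]
Since $0\leq d-\lambda w\leq d$, we have $\theta'\in\Theta$. Let $\UU'$
be the image of $\UU$ under $\theta\mapsto\theta'$. One index $i$ with
$w_i>0$ realizes the minimum for almost all $\theta$. For this index,
$d_i>0$ and $d_i-\lambda w_i=0$ almost always. Hence
$c(\UU')<c(\UU)$. Furthermore, $\leq_\theta$ and $\leq_{\theta'}$ agree
on terms having the same value of $w{\cdot}\alpha$. Setting
$W'=W+\RR w$, we conclude that $\leq_\UU$ and $\leq_{\UU'}$ agree on
$W'$-homogeneous series of a given degree.

Let $J$ be the $W'$-homogeneous ideal of $A$ generated by the $f^w$,
for $f\in I$ nonzero and $W$-homogeneous. A nonzero $W'$-homogeneous
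$h\in J$ is a sum $\sum a_jf_j^w$ with such $f_j$. After taking
components, the $a_j$ are $W'$-homogeneous and each summand has the
degree of $h$. Then $\hat h=\sum a_jf_j$ is a $W$-homogeneous element
of $I$ with $\hat h^w=h$.

The induction hypothesis for $(\UU',W',J)$ provides a finite set $H$.
Let $G$ consist of the $\hat h$ for $h\in H$, together with
$W$-homogeneous generators of $I$.

Let $f\in I$ be nonzero and $W$-homogeneous. Choose a $\UU'$-standard
representation $f^w=\sum q_hh$. After taking components, the $q_h$ are
$W'$-homogeneous and each $q_hh$ has the degree of $f^w$. Hence, when
$q_h\neq0$,
\[
q_h\hat h\sim_\UU q_hh\leq_\UU f^w\sim_\UU f .
\]
The series $f_1=f-\sum q_h\hat h$ lies in $I$, is $W$-homogeneous, and
satisfies $\ord(f_1)>\ord(f)$. Iterating, we either reach $0$ and are
done, or obtain series $f_k\in I$ with $\ord(f_k)\to+\infty$.

Let $\mathfrak b$ be the ideal of $A$ generated by the $X_i$ with
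$w_i>0$. By the Artin--Rees lemma, there is an integer $N_0$ such that
$I\cap\mathfrak b^{N+N_0}\subset\mathfrak b^NI$ for all $N$. Choose $N$
with $N\min_{w_i>0}w_i>\ord(f)$. For large $k$, every monomial of $f_k$
lies in $\mathfrak b^{N+N_0}$, hence so does $f_k$. Thus
$f_k=\sum p_gg$ with $p_g\in\mathfrak b^N$, and
$\ord(p_gg)>\ord(f)$. By~\eqref{eq:unbounded}, this completes a
$\UU$-standard representation of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For a finite set $G\subset I\setminus\{0\}$, let $\Theta(G)$ be the set
of $(\bs,\omega)\in\Theta$ for which $G$ is a GB of $I_\bs$. It grows
with $G$. Suppose that $\Theta(G)\neq\Theta$ for all $G$. The
complements of the $\Theta(G)$ then have the finite intersection
property, so they all belong to one ultrafilter $\UU$.

Apply Proposition~\ref{prop:key} to $\UU$ with $W=0$. We get
generators $g_1,\dots,g_m$ of $I$. Form the series $S(g_i,g_j)\in I$
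using the terms $\LT_\UU(g_k)$, and choose a $\UU$-standard
representation $\sum_kq_{ijk}g_k$ of each. For almost all $\theta$, the
finitely many conditions
\[
\LT_\theta(g_k)=\LT_\UU(g_k),\qquad q_{ijk}g_k\leq_\theta S(g_i,g_j)
\]
hold together. By Proposition~\ref{prop:buchberger},
$\Theta(\{g_1,\dots,g_m\})\in\UU$, a contradiction.
\end{proof}

\begin{rem}
The existence theorem of~\cite{CVV19} also covers the integral Tate
ring, made of the series of nonnegative Gauss valuation.
Theorem~\ref{theo:main} does not extend to that ring. Take $K=\QQ_p$,
$I=(X^2+p^3Z,\,XY)\subset\ZZ_p\{X,Y,Z\}$ and $\bs=(-1,-1,0)$. As $X/p$
and $Y/p$ are integral for $\val_\bs$, the extended ideal contains
$p^2YZ$, of valuation $3$. Suppose that the leading term of
$g=a(X^2+p^3Z)+bXY\in I$ divides $p^2YZ$ with an integral quotient. It
must be $p^3a(0)Z$, with $a(0)$ a unit. But then the term $a(0)X^2$ of
$g$ has valuation $2$, a contradiction.
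\end{rem}

\subsection{Cells and tropical bases}

Let $G$ be a universal GB of $I$. Consider the hyperplanes $s_i=r_i$
and $\val_\bs(t)=\val_\bs(t')$, where $t\neq t'$ are relevant terms of
the same element of $G$. They cut $\{\bs\leq\br\}$ into finitely many
relatively open polyhedra, which we call \emph{cells}. On a cell, the
polynomials $\init_\bs(g)$, $g\in G$, are constant. We obtain:

\begin{cor}
The set $\LM_{(\bs,\omega)}(I_\bs)$ depends only on $\omega$ and on the
cell containing $\bs$. It takes finitely many values on $\Theta$.
\end{cor}

For $f\in A$, let $\Trop(f)$ be the set of $\bs\leq\br$ such that
$\init_\bs(f)$ is not a single nonzero term. Put
$\Trop(I)=\bigcap_{f\in I}\Trop(f)$. A \emph{tropical basis} of $I$ is
a subset of $I$ giving the same intersection. Analytic tropical
varieties are known to be polyhedral (see~\cite{Gub} for polytopal
domains); the point of the next theorem is that finitely many elements
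of $I$ cut them out.

\begin{theo}
\label{theo:tropical}
Every ideal of $K\{\bX;\br\}$ has a finite tropical basis.
\end{theo}

\begin{proof}
Let $C$ be a cell containing a point $\bs\notin\Trop(I)$. It is enough
to find $f_C\in I$ with $\Trop(f_C)\cap C=\emptyset$. Choose $f\in I$
such that $\init_\bs(f)$ is a term $t$. Dividing $f$ by $G$ in $A_\bs$
and truncating the quotients, we find polynomials $q_g$ and $e$ with
$t=e+\sum_gq_g\init_\bs(g)$ and
\begin{equation}
\label{eq:trop}
\val_\bs(e)>\val_\bs(t),\qquad
\val_\bs(q_g\init_\bs(g))\geq\val_\bs(t).
\end{equation}
Let $W$ be the span of $C-C$. Each $\init_\bs(g)$ is $W$-homogeneous.
After taking components, $e$ and the $q_g\init_\bs(g)$ are therefore
$W$-homogeneous of the degree of $t$. The
inequalities~\eqref{eq:trop} then hold with $\val_{\bs'}$ in place of
$\val_\bs$, for every $\bs'\in C$. Since
$\init_{\bs'}(g)=\init_\bs(g)$, the series $f_C=\sum q_gg$ satisfies
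$\val_{\bs'}(f_C-t)>\val_{\bs'}(t)$. So $\init_{\bs'}(f_C)$ is a single
term.
\end{proof}

\subsection{Polyhedral algebras}

Let $P\subset\RR^n$ be a polyhedron with at least one vertex, defined
by finitely many inequalities $u{\cdot}\bs\leq b$ with $u\in\ZZ^n$ and
$b\in\RR$. Put $h(\alpha)=\sup_{\bs\in P}\bs{\cdot}\alpha$ and
$M=\{\alpha\in\ZZ^n:h(\alpha)<+\infty\}$. The polyhedral algebra
(\emph{cf}~\cite{Rab}) is
\[
K\{\bX;P\}=\Big\{\sum_{\alpha\in M}a_\alpha\bX^\alpha:\
\val(a_\alpha)-h(\alpha)\to+\infty\Big\}.
\]
The notions $\val_\bs$, $\init_\bs$ and $\Trop$ are defined as before,
with $\bs\in P$. Rational polytopes give the Laurent algebras
of~\cite{BLV}. If
$P=\operatorname{conv}(\bs_1,\dots,\bs_l)+\RR_{\leq0}^n$ with
$\bs_i\in\QQ^n$, then $M=\NN^n$ and
$K\{\bX;P\}=\bigcap_iK\{\bX;\bs_i\}$. This is the algebra of power
series converging for all log-radii in $P$, considered in~\cite{VV23}.

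\begin{theo}
\label{theo:polyhedral}
Every ideal $I$ of $K\{\bX;P\}$ contains a finite set $G$ such that:

\noindent
(1)~for all $\bs\in P$, each $f\in I$ is a sum $\sum q_gg$ with
$q_g\in K\{\bX;P\}$ and $\val_\bs(q_gg)\geq\val_\bs(f)$;

\noindent
(2)~$G$ is a tropical basis of $I$;

\noindent
(3)~if $M=\NN^n$, then $G$ is a GB of $I{\cdot}K\{\bX;\bs\}$ for all
$\bs\in P$ and all monomial orders.
\end{theo}

\begin{proof}
The normal cones at the vertices of $P$ are rational and cover $M$, and
$h$ is linear on each. By Gordan's lemma, there are
$u_1,\dots,u_N\in M$ such that every $\alpha\in M$ can be written
\[
\alpha=\sum_jm_j(\alpha)u_j\quad\text{with}\quad
h(\alpha)=\sum_jm_j(\alpha)h(u_j)
\]
and $m(\alpha)\in\NN^N$. Put $\mathbf b=(h(u_j))_j$. As $h$ is
subadditive, $Y_j\mapsto\bX^{u_j}$ defines a homomorphism
$\varphi:K\{\bY;\mathbf b\}\to K\{\bX;P\}$. A series
$f=\sum a_\alpha\bX^\alpha$ has the preimage
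$\tilde f=\sum a_\alpha\bY^{m(\alpha)}$. Let $\tilde G$ be a universal
GB of $\varphi^{-1}(I)$ which is also a tropical basis, and set
$G=\varphi(\tilde G)\setminus\{0\}$.

Let $\bs\in P$ and $\sigma=(\bs{\cdot}u_j)_j\leq\mathbf b$. Every term
$t$ satisfies $\val_\bs(\varphi(t))=\val_\sigma(t)$, and $\varphi$ maps
the terms of $\tilde f$ bijectively to those of $f$. So (1) follows
from Lemma~\ref{lem:descent} applied to $\tilde f$. If $f\in I$ and
$\init_\bs(f)$ is a single term, then so is $\init_\sigma(\tilde f)$.
Hence so is $\init_\sigma(\tilde g)$ for some $\tilde g\in\tilde G$,
and so is $\init_\bs(\varphi(\tilde g))$. This proves~(2).

For (3), order the monomials in $\bY$ by comparing their images for the
given monomial order, and break ties lexicographically. Then $\varphi$
extends to $K\{\bY;\sigma\}\to K\{\bX;\bs\}$ and preserves $\leq$ on
terms. For nonzero $f\in I$, we have $\varphi(\LT(\tilde f))=\LT(f)$.
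Dividing $\tilde f$ by $\tilde G$ and applying $\varphi$ thus gives
$f=\sum q_gg$ with $q_gg\leq f$. One summand is equivalent to $f$, so
some $\LM(g)$ divides $\LM(f)$. We conclude by density, as
in~\eqref{eq:dense}.
\end{proof}

\section{Varying the centre}
\label{sec:centres}

A \emph{subpolydisc} is a triple $D=(L,a,\bs)$, where $L$ is an
extension of $K$, $a\in L^n$ satisfies $\val(a_i)\geq-r_i$ for all $i$,
and $\bs\leq\br$. For an ideal $I$ of $K\{\bX;\br\}$, let $I_D$ be the
ideal of $L\{\bX;\bs\}$ generated by the series $f(a+\bX)$, $f\in I$.

\subsection{What remains finite}

Theorem~\ref{theo:main} fails when the centre is allowed to move, even
among $K$-rational points.

\begin{prop}
\label{prop:osgood}
Let $\pi\in K^\times$ have positive valuation. Set
$h(T)=\sum_{j\geq1}\pi^jT^{j!}$ and
\[
I=(Y-XT,\ Z-Xh(T))\subset K\{X,Y,Z,T\}.
\]
For every finite $G\subset I\setminus\{0\}$, there is a subpolydisc
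$D=(K,a,\bs)$ such that $1\in I_D$ but no element of $G$ is a unit on
$D$. In particular, $G$ does not give a GB of $I_D$ for any monomial
order.
\end{prop}

\begin{proof}
The series $h$ is transcendental over $K(T)$. Indeed, suppose that
$Q(T,h)=0$ for a polynomial $Q$, and let $h_j$ be the truncation of $h$
of degree $j!$. The polynomial $Q(T,h_j)$ has degree $O(j!)$ and is
divisible by $T^{(j+1)!}$. So it vanishes for all large $j$, and
$Q=0$.

Consequently, if $\Phi\in K\{X,Y,Z\}$ is nonzero, with homogeneous
parts $\Phi_d$, then
\[
\Phi(X,XT,Xh(T))=\sum_dX^d\,\Phi_d(1,T,h(T))\neq0 .
\]
This is Osgood's observation~\cite{Osg}. For each $g\in G$, viewed as a
series in $T$, choose a nonzero coefficient $\Phi_g\in K\{X,Y,Z\}$. A
nonzero element of $K\{X,T\}$ cannot vanish on all of $(\Kz)^2$. So
there are $x,\tau\in\Kz$ with $x\neq0$ such that no $\Phi_g$ vanishes
at $\xi=(x,x\tau,xh(\tau))$.

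Each $g(\xi,T)$ is nonzero and vanishes at $T=\tau$. Its leading
monomial is therefore not $1$, and this persists under small
perturbations. Hence we can choose $z\in\Kz$, close to $xh(\tau)$ but
different from it, such that no $g(\xi',T)$ is a unit of $K\{T\}$,
where $\xi'=(x,x\tau,z)$. Take $a=(\xi',0)$ and $\bs=(-N,-N,-N,0)$ with
$N\geq0$. Then no element of $G$ is a unit on $D$.

For large $N$, the function $X$ is invertible on $D$ and $Y/X$ has
nonnegative Gauss valuation there. So $I_D$ contains $T-Y/X$, and hence
$Z-Xh(Y/X)$. This function does not involve $T$ and does not vanish at
$\xi'$. It is a unit on $D$ once $N$ is large enough.
\end{proof}

The leading monomials, on the other hand, are uniformly controlled.

\begin{theo}
\label{theo:centres}
Let $I$ be an ideal of $K\{\bX;\br\}$. When $D=(L,a,\bs)$ runs over all
subpolydiscs and $\omega$ over all monomial orders,
$\LM_{(\bs,\omega)}(I_D)$ takes finitely many values.
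\end{theo}

Thus the cardinality of a minimal GB of $I_D$ and the degrees of its
leading monomials are bounded in terms of $I$ alone. We deduce this
from a statement on arbitrary families, proved in \S\ref{ssec:tame}.

\begin{theo}
\label{theo:families}
Let $f_1,\dots,f_m\in K\{\bZ,\bX\}$, where $\bZ$ is a finite tuple of
variables. For an extension $L$ of $K$ and a tuple $z$ in $L^\circ$,
let $J_z\subset L\{\bX\}$ be generated by the $f_j(z,\bX)$. When $L$,
$z$ and $\omega$ vary, $\LM_{(0,\omega)}(J_z)$ takes finitely many
values.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:centres}]
We can enlarge a field by adjoining indeterminates of prescribed
valuations and completing for the Gauss valuation. Let $K'$ be obtained
from $K$ in this way, with new elements $\lambda_i$ of valuation
$-r_i$. For $f$ in a finite generating set of $I$, put
\[
F=f\big(\lambda_1(Z_1+T_1X_1),\dots,\lambda_n(Z_n+T_nX_n)\big).
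\]
It lies in $K'\{\bZ,\mathbf T,\bX\}$. Given $D$, adjoin to $L$ the
$\lambda_i$ and elements $t_i$ of valuation $r_i-s_i\geq0$. We get an
extension $L'$ of $K'$, and $\LM(I_D)$ is unchanged by
Proposition~\ref{prop:buchberger}. The substitution
$X_i\mapsto\lambda_it_iX_i$ is an isomorphism
$L'\{\bX;\bs\}\to L'\{\bX\}$ preserving leading monomials. It sends
$f(a+\bX)$ to the specialization of $F$ at $Z_i=a_i/\lambda_i$ and
$T_i=t_i$. Theorem~\ref{theo:families} over $K'$ concludes the proof.
\end{proof}

\subsection{Rings of parameters}

We shall compute with parameters $\bZ$ standing for elements of
nonnegative valuation, and parameters $\rho$ standing for elements of
positive valuation. The suitable rings are those of Lipshitz and
Robinson~\cite{LR}. The two lemmas below are variants of their results
(the second is a form of the strong Noetherian property of~\cite{CL}).
We prove them for completeness.

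\begin{deftn}
A subring of $\Kz$ is \emph{thin} if, for some sequence $(c_j)$ in
$\Kz$ tending to $0$, it is the closure of the ring obtained from
$\ZZ[c_1,c_2,\dots]\subset\Kz$ by inverting the elements of valuation
$0$.
\end{deftn}

Finitely many thin rings and finitely many null sequences of $\Kz$
always lie in a common thin ring. We write $B_{>\gamma}$ and
$B_{\geq\gamma}$ for the ideals of $B$ defined by $\val>\gamma$ and
$\val\geq\gamma$.

\begin{lem}
\label{lem:thin}
Let $B$ be thin and $\gamma\geq0$.

\noindent
(1)~The ring $B/B_{>\gamma}$ is Artinian, $\bar B=B/B_{>0}$ is a
subfield of $\Kb$, and $\val(B)\cap[0,\gamma]$ is finite.

\noindent
(2)~If $\kappa\in K$ has valuation $\gamma$, then
$\kappa^{-1}B_{\geq\gamma}$ lies in a thin ring.
\end{lem}

\begin{proof}
Choose $k$ with $\val(c_j)>\gamma$ for $j>k$. Then $B/B_{>\gamma}$ is a
quotient of the localization of $\ZZ[c_1,\dots,c_k]$ at its prime ideal
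of elements of positive valuation. This local ring is Noetherian, so a
power of its maximal ideal maps to zero. The first two claims follow.
Distinct values in $[0,\gamma]$ give a strict chain of ideals of
$B/B_{>\gamma}$, whence the third.

For (2), lift finite generating sets of the $B$-modules
$B_{\geq\gamma+j}/B_{\geq\gamma+j+1}$, $j\in\NN$, and divide them by
$\kappa$. We get a null sequence in $\Kz$. Any thin ring containing it
and $B$ is suitable.
\end{proof}

Given finite tuples of variables $\bZ$ and $\rho$, we set
\[
R_B=B\{\bZ\}[[\rho]],\qquad R_B\{\bX\}=B\{\bZ,\bX\}[[\rho]],
\]
where $B\{\cdot\}$ denotes Tate series with coefficients in $B$. For
$F\in R_B\{\bX\}$, let $v_0(F)$ be the minimum of $\val(b)$, and
$v_1(F)$ the minimum of $\val(b)+|\nu|$, over the terms
$b\,\bZ^\lambda\rho^\nu\bX^\alpha$ of $F$. Both minima exist by
Lemma~\ref{lem:thin}, and $R_B\{\bX\}$ is complete for $v_0$ and for
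$v_1$. Its elements are the series $F=\sum c_\alpha\bX^\alpha$ with
$c_\alpha\in R_B$ and $v_1(c_\alpha)\to+\infty$. We call the $c_\alpha$
the \emph{$\bX$-coefficients} of $F$.

\begin{lem}
\label{lem:SNP}
Let $F=\sum c_\alpha\bX^\alpha\in R_B\{\bX\}$. There are a thin ring
$B'\supset B$, a finite set $E\subset\NN^n$ and series
$U_\beta\in R_{B'}\{\bX\}$ such that
$F=\sum_{\beta\in E}c_\beta U_\beta$.
\end{lem}

\begin{proof}
We use the following fact twice.

\smallskip
\noindent
$(*)$ \emph{Let $\Lambda$ be a Noetherian ring and $\mathfrak d$ an
ideal of $\Lambda[\bZ][[\rho]]$. A series of
$\Lambda[\bZ,\bX][[\rho]]$ whose $\bX$-coefficients lie in
$\mathfrak d$ belongs to $\mathfrak d{\cdot}\Lambda[\bZ,\bX][[\rho]]$.}

\smallskip
\noindent
Indeed, these coefficients tend to $0$ in the $(\rho)$-adic topology.
By the Artin--Rees lemma, they are combinations of fixed generators of
$\mathfrak d$ with multipliers that also tend to $0$.

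Let $\mathcal S^\circ$ be the union of the $R_{B'}$ over all thin
rings, and $\mathcal S=K{\cdot}\mathcal S^\circ$. By
Lemma~\ref{lem:thin}(2), $\mathcal S^\circ$ is the subring of
$\mathcal S$ defined by $v_0\geq0$. Let $\mathfrak c$ be the ideal of
$\mathcal S$ generated by the $c_\alpha$. The reductions of the
elements of $\mathfrak c\cap\mathcal S^\circ$ generate an ideal of the
Noetherian ring $\Kb[\bZ][[\rho]]$. Choose
$g_1,\dots,g_k\in\mathfrak c\cap\mathcal S^\circ$ whose reductions
$\bar g_i$ generate it, and a thin ring $B_1\supset B$ with
$g_i\in R_{B_1}$ for all $i$.

We claim that every $H\in R_{B_1}\{\bX\}$ with $\bX$-coefficients in
$\mathfrak c$ is a sum $\sum Q_ig_i$ with $Q_i\in R_{B_1}\{\bX\}$ and
$v_0(Q_i)\geq v_0(H)$. Let $H\neq0$, put $\delta=v_0(H)$, and choose
$b\in K$ of valuation $\delta$. By $(*)$, the reduction of $H/b$ equals
$\sum\bar Q_i\bar g_i$ with $\bar Q_i\in\Kb[\bZ,\bX][[\rho]]$. Its
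coefficients lie in the image $V\subset\Kb$ of
$b^{-1}(B_1)_{\geq\delta}$, which is a $\bar B_1$-vector space. Apply a
$\bar B_1$-linear projection $\Kb\to V$ to all coefficients. This
commutes with multiplication by $\bar g_i$, so we may assume that the
$\bar Q_i$ have coefficients in $V$.

Lift these coefficients to $b^{-1}(B_1)_{\geq\delta}$, lifting $0$ to
$0$, and multiply by $b$. We get $Q_i\in R_{B_1}\{\bX\}$ with
$v_0(Q_i)\geq\delta$ and $v_0(H-\sum Q_ig_i)>\delta$. The
$\bX$-coefficients of this difference still lie in $\mathfrak c$, so we
can iterate. The valuations tend to $+\infty$ by
Lemma~\ref{lem:thin}(1), and the claim follows.

Now choose a nonzero $\kappa\in\Kz$ and a finite set $E$ such that each
$\kappa g_i$ lies in $\sum_{\beta\in E}c_\beta\mathcal S^\circ$. Put
$\gamma=\val(\kappa)$ and $\Lambda=B/B_{>\gamma}$. Enlarge $E$ so that
the images in $\Lambda[\bZ][[\rho]]$ of the $c_\beta$, $\beta\in E$,
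generate the same ideal as those of all the $c_\alpha$. By $(*)$,
\[
F=\sum_{\beta\in E}c_\beta U'_\beta+H
\quad\text{with }U'_\beta\in R_B\{\bX\},\ v_0(H)>\gamma .
\]
The claim applies to $H$ and gives
$H=\sum_i(Q_i/\kappa)(\kappa g_i)$. By Lemma~\ref{lem:thin}(2), the
$Q_i/\kappa$ have coefficients in a thin ring. The lemma follows.
\end{proof}

\subsection{Buchberger's criterion in families}
\label{ssec:tame}

Fix a sequence of extensions $L_k$ of $K$ and of monomial orders
$\omega_k$, indexed by $k\in\NN$, and a nonprincipal ultrafilter on
$\NN$. ``Almost all'' now refers to this ultrafilter. Leading terms in
$L_k\{\bX\}$ are taken for $(0,\omega_k)$. We write $\alpha<_*\beta$ if
$\alpha<_{\omega_k}\beta$ for almost all $k$. This total order is
compatible with addition and has $0$ as least element, so it is a
monomial order.

\begin{deftn}
A sequence of series $\phi_k\in L_k\{\bX\}$ is \emph{tame} if there are
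a thin ring $B$, tuples of variables $\bZ,\rho$ and a single series
$F\in R_B\{\bX\}$ such that, for almost all $k$,
\[
\phi_k=\kappa_kF_k\quad\text{with}\quad F_k=F(\zeta_k,\eta_k,\bX).
\]
Here $\kappa_k\in L_k$, the values $\zeta_k$ of $\bZ$ lie in
$L_k^\circ$, and the values $\eta_k$ of $\rho$ lie in the maximal ideal
of $L_k^\circ$.
\end{deftn}

The specialization $F\mapsto F_k$ is a ring homomorphism to
$L_k^\circ\{\bX\}$. If $v_1(F)>0$, all the coefficients of $F_k$ have
positive valuation. Finitely many tame sequences can be presented over
the same ring and with the same $(\zeta_k,\eta_k)$, by concatenating
the variables.

We say that $F$ is \emph{monic of exponent $\alpha$} if $F=h+F'$, where
$v_1(F')>0$ and $h\in R_B[\bX]$ has leading term $\bX^\alpha$ for
$<_*$.

\begin{lem}
\label{lem:monic}
Let $(\phi_k)$ be tame and nonzero for almost all $k$. It has a
presentation in which $F$ is monic of some exponent $\alpha$ and
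$\LT(F_k)=\bX^\alpha$ for almost all $k$.
\end{lem}

\begin{proof}
All statements are meant for almost all $k$. Start from any
presentation and write $F=\sum_{\beta\in E}c_\beta U_\beta$ by
Lemma~\ref{lem:SNP}. Let $c_{\beta,k}$ be the specialization of
$c_\beta$. One index $\beta_0\in E$ minimizes $\val(c_{\beta,k})$, and
$c_{\beta_0,k}\neq0$ since $F_k\neq0$. Introduce new variables
$Z_\beta$ with values $c_{\beta,k}/c_{\beta_0,k}$. Then
$\sum Z_\beta U_\beta$ specializes to $F_k/c_{\beta_0,k}$. We may thus
assume that one coefficient of $F_k$ equals $1$.

Let $E'$ be the finite set of exponents at which the $\bX$-coefficient
of this new $F$ has $v_1=0$. Let $F''$ be the part of $F$ supported
outside $E'$, so that $v_1(F'')>0$. The leading term of $F_k$ is
$u_k\bX^\alpha$, for a fixed $\alpha\in E'$ and with $\val(u_k)=0$. For
$\beta\in E'$ with $\beta>_*\alpha$, the coefficient of $\bX^\beta$ in
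$F_k$ has positive valuation. Therefore $F_k/u_k$ is a specialization
of
\[
\bX^\alpha+\sum_{\substack{\beta\in E'\\ \beta<_*\alpha}}Z'_\beta\bX^\beta
+\sum_{\substack{\beta\in E'\\ \beta>_*\alpha}}\rho'_\beta\bX^\beta+Z''F'',
\]
where the new variables $Z'_\beta$ and $\rho'_\beta$ take the values of
the corresponding coefficients, and $Z''$ takes the value $1/u_k$. This
series is monic of exponent $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:families}]
Suppose that some sequence $(L_k,z_k,\omega_k)$ gives ideals
$J_k=J_{z_k}$ whose sets $\LM(J_k)$ are pairwise distinct. Consider the
tame sequences with $\phi_k\in J_k\setminus\{0\}$ for almost all $k$.
Let $\Delta\subset\NN^n$ be the set of their exponents, given by
Lemma~\ref{lem:monic}. By Dickson's lemma, finitely many of these
sequences have exponents $\alpha_1,\dots,\alpha_p$ with
\begin{equation}
\label{eq:Delta}
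\Delta\subset\bigcup_l\,(\alpha_l+\NN^n).
\end{equation}
The sequences $(f_j(z_k,\bX))_k$ are tame, because the coefficients of
$f_j$ tend to $0$. We include in our list those which are nonzero for
almost all $k$. Present all these sequences by monic series
$G_l=h_l+G'_l$ in one ring $R_B\{\bX\}$, as in Lemma~\ref{lem:monic}.
For almost all $k$, the specializations $G_{l,k}$ generate $J_k$ and
have leading terms $\bX^{\alpha_l}$.

We can divide by the $G_l$ in $R_B\{\bX\}$ as in the proof of
Proposition~\ref{prop:division}. Indeed, polynomial division of the
monomials by the monic polynomials $h_l$ defines $R_B$-linear operators
$Q_l$ and $N$ that do not decrease $v_1$. The error operator
$F\mapsto-\sum Q_l(F)G'_l$ raises $v_1$ by at least
$\min_lv_1(G'_l)>0$.

Fix $i<j$, let $\gamma=\sup(\alpha_i,\alpha_j)$ coordinatewise, and put
\[
S=\bX^{\gamma-\alpha_i}G_i-\bX^{\gamma-\alpha_j}G_j .
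\]
Up to a series with $v_1>0$, it is a polynomial in $\bX$ whose
exponents are all $<_*\gamma$. Division therefore yields
$S=\sum_lq_lG_l+H$ with two properties. First, no exponent of $H$ lies
in any $\alpha_l+\NN^n$. Second, up to a series with $v_1>0$, each
$q_l$ is a polynomial whose exponents $\beta$ satisfy
$\beta+\alpha_l<_*\gamma$.

The sequence $(H_k)$ is tame, and $H_k\in J_k$ for almost all $k$. By
\eqref{eq:Delta} and the first property, $H_k=0$ for almost all $k$.
The second property involves finitely many comparisons. So, for almost
all $k$,
\[
S(G_{i,k},G_{j,k})=\sum_lq_{l,k}G_{l,k}
\quad\text{with}\quad q_{l,k}G_{l,k}<\bX^\gamma .
\]
By Proposition~\ref{prop:buchberger}, $\LM(J_k)$ is generated by the
$\bX^{\alpha_l}$ for almost all $k$, hence for infinitely many $k$.
This contradicts the choice of the sequence.
\end{proof}

\begin{rem}
Proposition~\ref{prop:osgood} relies on the transcendence of $h$. We do
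not know whether an ideal generated by polynomials always contains a
finite set which is a GB on every subpolydisc.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT}
R.~Bahloul and N.~Takayama.
Local Gröbner fans.
\emph{C. R. Math. Acad. Sci. Paris} 344, 2007.

\bibitem{BLV}
M.~Barkatou, L.~Legrand and T.~Vaccon.
Gröbner bases over polytopal affinoid algebras.
\emph{Proc. ISSAC 2024}. arXiv:2403.13382.

\bibitem{Ber}
V.~Berkovich.
\emph{Spectral theory and analytic geometry over non-Archimedean
fields}. Amer. Math. Soc., 1990.

\bibitem{CVV19}
X.~Caruso, T.~Vaccon and T.~Verron.
Gröbner bases over Tate algebras.
\emph{Proc. ISSAC 2019}, 74--81. arXiv:1901.09574.

\bibitem{CVV22}
X.~Caruso, T.~Vaccon and T.~Verron.
On polynomial ideals and overconvergence in Tate algebras.
\emph{Proc. ISSAC 2022}. arXiv:2202.07509.

\bibitem{CL}
R.~Cluckers and L.~Lipshitz.
Fields with analytic structure.
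\emph{J. Eur. Math. Soc.} 13, 2011.

\bibitem{DD}
J.~Denef and L.~van den Dries.
$p$-adic and real subanalytic sets.
\emph{Ann. of Math.} 128, 1988.

\bibitem{DS}
L.~van den Dries and K.~Schmidt.
Bounds in the theory of polynomial rings over fields. A nonstandard
approach.
\emph{Invent. Math.} 76, 1984.

\bibitem{Gub}
W.~Gubler.
Tropical varieties for non-archimedean analytic spaces.
\emph{Invent. Math.} 169, 2007.

\bibitem{Ked}
K.~Kedlaya.
Semistable reduction for overconvergent $F$-isocrystals, I.
\emph{Compos. Math.} 143, 2007. arXiv:math/0405069.

\bibitem{LR}
L.~Lipshitz and Z.~Robinson.
\emph{Rings of separated power series and quasi-affinoid geometry}.
Astérisque 264, 2000.

\bibitem{MR17}
T.~Markwig and Y.~Ren.
Gröbner fans of $x$-homogeneous ideals in $R[[t]][x]$.
\emph{J. Symbolic Comput.} 83, 2017.

\bibitem{Mora}
F.~Mora.
An algorithm to compute the equations of tangent cones.
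\emph{Proc. EUROCAM 1982}.

\bibitem{MR88}
T.~Mora and L.~Robbiano.
The Gröbner fan of an ideal.
\emph{J. Symbolic Comput.} 6, 1988.

\bibitem{Osg}
W.~F.~Osgood.
On functions of several complex variables.
\emph{Trans. Amer. Math. Soc.} 17, 1916.

\bibitem{PS}
P.~Popescu-Pampu and D.~Stepanov.
Local tropicalization. arXiv:1204.6154.

\bibitem{Rab}
J.~Rabinoff.
Tropical analytic geometry, Newton polygons, and tropical
intersections.
\emph{Adv. Math.} 229, 2012. arXiv:1007.2665.

\bibitem{Sik}
A.~Sikora.
Topology on the spaces of orderings of groups.
\emph{Bull. London Math. Soc.} 36, 2004.

\bibitem{VV23}
T.~Vaccon and T.~Verron.
Universal analytic Gröbner bases and tropical geometry.
\emph{Proc. ISSAC 2023}. arXiv:2401.05759.

\end{thebibliography}

\end{document}
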